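\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\opt}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Insensitivity of Proportional Fairness\\ in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Proportional fairness is a standard rule for dividing the capacity of a network among
its flows. For phase-type job sizes, Vlasiou, Zhang and Zwart proved that a critically
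loaded network under this rule converges to a reflected Brownian motion whose invariant
distribution has product form and involves only mean job sizes. We give a short proof,
which covers all phase-type distributions and uses no fluid model. One inequality, in a
diagonally weighted Euclidean norm, shows that the Lagrange multipliers of the allocation
determine the workload up to a vanishing error. These multipliers solve a Skorokhod
problem exactly, and the limit theorem follows. Separately, we give a short proof of the
same authors' convergence theorem for fluid models with Markovian routing.
\end{abstract}

\section{Introduction}

In the bandwidth sharing networks of \citet{MR}, a job uses all links on its route at
once, at a rate that depends on the numbers of jobs on all routes. Under proportional
fairness, the invariant distribution of such a network is in general unknown and depends
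on the job size distributions. The picture is simpler in heavy traffic. For exponential
job sizes and their finite mixtures, \citet{KKLW} obtained a semimartingale reflected
Brownian motion (SRBM) with a product form invariant distribution. \citet{YY} replaced
their local traffic condition by a rank condition.

\citet{VZZ14,VZZ26} extended this to a dense class of phase-type distributions.
Informally, their result says that the vector of job counts per route is approximately
\begin{equation}\label{eq:approx}
  \diag(\rho^\circ)\,(A^\circ)^\top\mathcal E ,
\end{equation}
where $\rho^\circ$ lists the loads of the routes, $A^\circ$ is the link-route matrix, and
$\mathcal E$ has independent exponential coordinates whose rates are the spare capacities
of the links. The precise statement consists of a diffusion limit and the identification
of its invariant distribution, Theorems 6.1 and 7.1 of \citet{VZZ14}. Their proof first
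establishes uniform convergence of a critical fluid model (their Theorem 5.1), using an
entropy function of \citet{Mas}, a rearrangement inequality and estimates of \citet{Br96}.
It then transfers this to the diffusion scale by an induction over overlapping time
intervals, in the manner of \citet{Br98}, with a boundary lemma and an oscillation
inequality from \citet{YY}.

The aim of this paper is to prove the same result without any of these ingredients. Our
Theorems \ref{thm:diffusion} and \ref{thm:product} contain Theorems 6.1 and 7.1 of
\citet{VZZ14}, and drop the assumption that a job can start in every phase. As there,
\eqref{eq:approx} refers to the steady state of the limit process. The proof has three
steps.
\begin{enumerate}
\item In a diagonally weighted norm, the drift of the workload points towards every point
of the invariant cone (Proposition \ref{prop:key}). The reason is that a certain matrix is
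diagonally dominant.
\item Differentiating the squared distance to the cone along a sample path then gives
state space collapse (Proposition \ref{prop:ssc}).
\item By complementary slackness, the Lagrange multipliers and the unused capacities solve
a Skorokhod problem before any limit is taken. Its reflection matrix is symmetric, so its
continuity is elementary (Lemma \ref{lem:sp}).
\end{enumerate}

The closest earlier argument is that of \citet{WMSY}. They prove state space collapse in
steady state for a class of phase-type distributions, and rely on \citet{VZZ14} for the
process limit. The plan of Step 1, which is to express the state through the multipliers
and to choose an inner product that makes the remainder dissipative, is theirs. Their
inner product requires an elaborate construction, inspired by \citet{PTFA}. What we add is
that diagonal weights on the workload suffice, and that the resulting inequality yields
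the whole process limit. For exponential job sizes our squared norm is the Lyapunov
function used by \citet{BM} and \citet{KW}. Proving collapse first relative to the size of
the state is a device of \citet{Br98} and \citet{Wi98}, and the estimate in Step 3 goes
back to \citet{Ta}.

The diffusion limit uses only textbook facts from convex analysis and weak convergence.
For the invariant distribution we quote, like \citet{VZZ14}, the skew symmetry criterion
of \citet{HW}, together with a standard ergodic theorem for SRBMs.

Sections \ref{sec:model} and \ref{sec:dynamics} describe the model and its dynamics.
Section \ref{sec:geometry} contains the deterministic estimates. We prove the diffusion
limit in Section \ref{sec:diffusion} and find its invariant distribution in Section
\ref{sec:invariant}, which completes the proof of the main result. The fluid theorem of
\citet{VZZ14} is no longer needed, but it allows general routing and has its own interest.
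We give a short proof of it in Section \ref{sec:fluid}.

\section{The network model}\label{sec:model}

Vectors are columns, inequalities between them hold coordinatewise, $\one$ is the all-ones
vector, and $|\cdot|$ is the $\ell^1$ norm. A subscript $T$ on a norm denotes its supremum
over $[0,T]$. The letter $C$ denotes positive constants that depend only on the network
and may change from one occurrence to the next.

\paragraph{Network structure.}
There are $L$ links, with capacities $c>0$, and finitely many routes. The link-route
matrix $A^\circ$ is nonnegative and has full row rank, and each route uses at least one
link. We mark route-level quantities by $\circ$. Unmarked quantities are at the phase
level; these are the boldface quantities of \citet{VZZ14}.

\paragraph{Stochastic assumptions.}
Jobs arrive on route $r$ in a Poisson stream of rate $\lambda^\circ_r>0$. Their sizes are
of phase type, with initial distribution $(a_{r,f})_f$, rates $\mu_{r,f}>0$, and a
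substochastic transition matrix $P^r$ such that $I-P^r$ is invertible. We call the pairs
$i=(r,f)$ \emph{classes} and number them $1,\dots,d$. Put $\lambda_i=\lambda_r^\circ
a_{r,f}$. Let $P$ be block diagonal with blocks $P^r$, and let $A$ be the $L\times d$
matrix whose column $(r,f)$ is column $r$ of $A^\circ$.

\paragraph{Traffic load.}
Define
\[
  Q=(I-P^\top)\diag(\mu),\qquad \rho=Q^{-1}\lambda .
\]
The matrix $Q^{-1}=\diag(\mu)^{-1}\sum_{j\ge0}(P^\top)^j$ is nonnegative and has a
positive diagonal. The load of route $r$, which is $\lambda_r^\circ$ times the mean job
size, equals $\rho_r^\circ=\sum_f\rho_{r,f}$. We assume throughout that
\begin{equation}\label{eq:critical}
  \rho>0,\qquad A\rho=c .
\end{equation}
The first condition says only that each phase can be visited. It follows from the
assumption $\lambda>0$ of \citet{VZZ14}. The second says that every link is critically
loaded.

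\paragraph{Proportional fairness allocation.}
In state $n\in\R_+^d$, the allocation $\Lambda(n)$ maximizes
$\sum_{i:n_i>0}n_i\log\gamma_i$ over the \emph{feasible} vectors, those with $\gamma\ge0$
and $A\gamma\le c$, and $\Lambda_i(n)=0$ if $n_i=0$. This amounts to proportional fairness
between routes and equal sharing within each route. The function $\Lambda$ is bounded, and
$\Lambda(tn)=\Lambda(n)$ for $t>0$.

For each $n$ fix a vector $\eta=\eta(n)\in\R^L_+$ of Lagrange multipliers, with
$\eta(0)=0$, and put $\zeta=A^\top\eta$. The Karush--Kuhn--Tucker conditions give
\begin{equation}\label{eq:kkt}
  n=\diag(\zeta)\Lambda(n),\qquad \eta^\top\big(c-A\Lambda(n)\big)=0 .
\end{equation}
Summing the coordinates of the first identity and using the second, we get
\begin{equation}\label{eq:price}
  c^\top\eta=|n|,\qquad\text{and hence}\qquad \max_i\zeta_i\le C|n| .
\end{equation}

\section{System dynamics}\label{sec:dynamics}

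Consider networks indexed by $k$ that differ only in their initial states and in the
arrival rates of the routes. With $\rho^k=Q^{-1}\lambda^k$, the heavy traffic assumption
is
\begin{equation}\label{eq:ht}
  k(\rho-\rho^k)\to\theta\in\R^d .
\end{equation}
This is equivalent to convergence at the route level, because the load of a phase is a
fixed fraction of the load of its route. It implies $\lambda^k\to\lambda$.

Let $e_1,\dots,e_d$ be the unit vectors, $e_0=0$, and $P_{i0}=1-\sum_{j=1}^dP_{ij}$. Take
unit rate Poisson processes $E_i$ and $S_{ij}$, independent of each other and of the
initial states. The vector of job counts satisfies
\[
  N^k(t)=N^k(0)+\sum_{i=1}^d e_iE_i(\lambda_i^kt)
  +\sum_{i=1}^d\sum_{j=0}^d(e_j-e_i)\,S_{ij}\big(\mu_iP_{ij}D_i^k(t)\big),
\]
where $D^k(t)=\int_0^t\Lambda(N^k(s))\,ds$. Let $M^k(t)$ be the total of the two sums
after each Poisson process has been centered. Then
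$N^k(t)=N^k(0)+\lambda^kt-QD^k(t)+M^k(t)$. The workload, the free process and the unused
capacity are
\[
  W^k(t)=Q^{-1}N^k(t),\qquad X^k(t)=(\rho^k-\rho)t+Q^{-1}M^k(t),\qquad
  Y^k(t)=ct-AD^k(t).
\]
A hat denotes diffusion scaling, as in $\hat W^k(t)=W^k(k^2t)/k$. Writing
\[
  x^k=\hat W^k(0)+\hat X^k,\qquad u^k=\rho-\Lambda(\hat N^k),
\]
we obtain
\begin{equation}\label{eq:dyn}
  \hat W^k(t)=x^k(t)+k\int_0^tu^k(s)\,ds,\qquad \hat Y^k(t)=k\int_0^tAu^k(s)\,ds .
\end{equation}
Note that $Au^k=c-A\Lambda(\hat N^k)\ge0$.

\section{Geometry of the invariant cone}\label{sec:geometry}

Following \citet{VZZ14}, let
\[
  b=Q^{-1}\rho>0,\qquad B=\diag(b),\qquad \W=\{BA^\top\pi:\pi\in\R_+^L\}.
\]
We equip $\R^d$ with the inner product
\[
  \ip vw=v^\top B^{-1}w
\]
and write $\|\cdot\|$ for its norm.

Any vector $\zeta$ in the range of $A^\top$ is constant over the phases of each route.
Since $Q$ is block diagonal, it commutes with $\diag(\zeta)$. In particular
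$Q^{-1}\diag(\zeta)\rho=\diag(\zeta)b=B\zeta$, that is,
\begin{equation}\label{eq:commute}
  Q^{-1}\diag(\rho)A^\top=BA^\top .
\end{equation}

\subsection{The drift inequality}

\begin{proposition}\label{prop:key}
There is a constant $K>0$ with the following property. For $n\in\R_+^d$ put
\[
  w=Q^{-1}n,\qquad u=\rho-\Lambda(n),\qquad \eps=w-BA^\top\eta(n).
\]
Then, for every $v\in\W$,
\[
  \ip{v-w}{u}\ge0\qquad\text{and}\qquad \|\eps\|^2\le K\|w\|\,\ip{v-w}{u}.
\]
\end{proposition}

The proof rests on the next lemma, which explains the choice of inner product.

\begin{lemma}\label{lem:coercive}
There is $\alpha>0$ such that $\ip q{Qq}\ge\alpha\|q\|^2$ for all $q\in\R^d$.
\end{lemma}

\begin{proof}
The symmetric matrix $V=QB+BQ^\top$ has nonpositive off-diagonal entries. Its row sums are
positive, because
\[
  V\one=Qb+B\diag(\mu)(I-P)\one\ge\rho .
\]
Writing $q=Bg$, we find
\[
  2\ip q{Qq}=g^\top Vg=\sum_i(V\one)_i\,g_i^2-\sum_{i<j}V_{ij}(g_i-g_j)^2
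  \ge\sum_i\rho_ig_i^2 .
\]
As $\|q\|^2=\sum_ib_ig_i^2$, we may take $\alpha=\frac12\min_i\rho_i/b_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $q=Q^{-1}u$. By \eqref{eq:kkt}, $n=\diag(\zeta)(\rho-u)$. Multiplying by $Q^{-1}$
gives $w=B\zeta-\diag(\zeta)q$, so $\eps=-\diag(\zeta)q$. For $v=BA^\top\pi$ with
$\pi\ge0$, it follows that
\[
  \ip{v-w}{u}=(\pi-\eta)^\top Au+\ip{\diag(\zeta)q}{Qq}.
\]
The first term is nonnegative, since $Au\ge0$ and $\eta^\top Au=0$. Put
$\tilde q=\diag(\zeta)^{1/2}q$. The matrix $\diag(\zeta)^{1/2}$ also commutes with $Q$ and
$B$, so the second term equals $\ip{\tilde q}{Q\tilde q}$. Lemma \ref{lem:coercive} now
gives $\ip{v-w}{u}\ge\alpha\|\tilde q\|^2$. Finally, by \eqref{eq:price},
$\|\eps\|^2\le(\max_i\zeta_i)\|\tilde q\|^2\le C\|w\|\,\|\tilde q\|^2$.
\end{proof}

\subsection{The dynamic complementarity problem}

We describe the limit in the notation of \citet{YY} and \citet{VZZ14}. Let
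$R=(ABA^\top)^{-1}$, which is symmetric and positive definite, and let $G=A^\top R$.
Choose a $d\times(d-L)$ matrix $H$ with $ABH=0$ and $H^\top BH=I$; if $d=L$, terms
involving $H$ are absent. Then
\begin{equation}\label{eq:GH}
  G^\top BA^\top=I,\qquad G^\top BG=R,\qquad G^\top BH=0,\qquad
  BA^\top G^\top+BHH^\top=I .
\end{equation}
The two terms in the last identity are the orthogonal projections onto the range of
$BA^\top$ and onto its orthogonal complement.

Given a continuous path $x$ with $x(0)\in\W$, the dynamic complementarity problem (DCP)
asks for continuous paths $(w,y,z)$, with $y$ nondecreasing and $y(0)=0$, such that
\[
  w=x+BGy+BHz\ge0,\qquad G^\top w\ge0,\qquad H^\top w=0,\qquad
  \int_0^\infty w^\top G\,dy=0 .
\]

\begin{definition}
A path $y$ \emph{regulates} a c\`adl\`ag path $\xi$ in $\R^L$ if $y$ is continuous and
nondecreasing, $y(0)=0$, and $\pi=\xi+Ry$ satisfies $\pi\ge0$ and $\int\pi^\top dy=0$.
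\end{definition}

Multiply the first equation of the DCP by $G^\top$ and by $H^\top$, and use
\eqref{eq:GH}. This shows that $(w,y,z)$ solves the DCP if and only if
\begin{equation}\label{eq:dcp}
  y\text{ regulates }G^\top x,\qquad w=BA^\top(G^\top x+Ry),\qquad z=-H^\top x .
\end{equation}
The following lemma is a form of the estimate of \citet{Ta} for normal reflection.

\begin{lemma}\label{lem:sp}
If $y$ and $y'$ regulate $\xi$ and $\xi'$ on $[0,T]$, then
\[
  |y|_T\le C|\xi|_T,\qquad
  |y-y'|_T^2\le C|\xi-\xi'|_T\,\big(|\xi|_T+|\xi'|_T\big).
\]
If $y^k$ regulates $\xi^k$, and $\xi^k$ converges uniformly on $[0,T]$ to a continuous
$\xi$, then $\xi$ has a unique regulator $y$, and $y^k\to y$ uniformly.
\end{lemma}

\begin{proof}
Let $\bar y=y-y'$. Then $R\bar y=(\pi-\pi')-(\xi-\xi')$, and
$(\pi-\pi')^\top d\bar y=-\pi^\top dy'-(\pi')^\top dy\le0$. Since $R$ is symmetric,
\[
  \tfrac12\,\bar y(t)^\top R\,\bar y(t)=\int_0^t(R\bar y)^\top d\bar y
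  \le|\xi-\xi'|_T\,\big(|y|_T+|y'|_T\big),\qquad t\le T.
\]
Taking $\xi'=y'=0$ gives the first bound. Substituting it back gives the second, and with
it uniqueness. In the last statement, $(y^k)$ is therefore uniformly Cauchy. Its limit $y$
is continuous and nondecreasing, and $\pi^k=\xi^k+Ry^k$ converges uniformly to the
continuous path $\pi=\xi+Ry\ge0$. The measures $dy^k$ converge weakly to $dy$, so
$\int_0^T\pi^\top dy=\lim_k\int_0^T(\pi^k)^\top dy^k=0$.
\end{proof}

\section{Diffusion approximation}\label{sec:diffusion}

Let $\hat Z^k(t)=k\int_0^tH^\top u^k(s)\,ds=H^\top(\hat W^k(t)-x^k(t))$. Weak convergence
of processes refers to the Skorokhod topology on $[0,\infty)$.

\begin{theorem}\label{thm:diffusion}
Assume \eqref{eq:critical} and \eqref{eq:ht}, and suppose that
$\hat W^k(0)\Rightarrow\chi_0$, a random element of $\W$. Then
\[
  (\hat X^k,\hat W^k,\hat Y^k,\hat Z^k)\Rightarrow(\hat X,\hat W,\hat Y,\hat Z).
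\]
Here $\hat X$ is a Brownian motion started at $0$, independent of $\chi_0$, with drift
$-\theta$ and covariance matrix
\begin{equation}\label{eq:cov}
  \Sigma_X=Q^{-1}\diag(\rho)+\diag(\rho)Q^{-\top},
\end{equation}
and $(\hat W,\hat Y,\hat Z)$ is the unique solution of the DCP for $\chi_0+\hat X$.
\end{theorem}

We treat the free process first and state space collapse next. The theorem is proved at
the end of the section.

\subsection{Convergence of the free process}

Proposition \ref{prop:key} with $v=0$ gives $\ip{\hat W^k}{u^k}\le0$. By \eqref{eq:dyn},
for almost every $t\le T$,
\[
  \frac{d}{dt}\|\hat W^k-x^k\|^2=2k\ip{\hat W^k-x^k}{u^k}\le Ck\|x^k\|_T .
\]
Integrating, we get the rough bound
\begin{equation}\label{eq:rough}
  \|\hat W^k-x^k\|_T^2\le CkT\,\|x^k\|_T .
\end{equation}

\begin{lemma}\label{lem:free}
Under the assumptions of Theorem \ref{thm:diffusion}, $x^k\Rightarrow\chi_0+\hat X$.
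\end{lemma}

\begin{proof}
The centered, diffusion scaled Poisson processes converge jointly with $\hat W^k(0)$ to
standard Brownian motions that are independent of each other and of $\chi_0$. Since
$|D^k(t)|\le Ct$, the random variables $\|x^k\|_T$ are tight. By \eqref{eq:dyn} and
\eqref{eq:rough},
\[
  \rho t-D^k(k^2t)/k^2=\big(\hat W^k(t)-x^k(t)\big)/k\to0
\]
in probability, uniformly on $[0,T]$. By the random time change theorem
\citep[Section 14]{Bi}, $\hat M^k$ converges, jointly with $\hat W^k(0)$, to a driftless
Brownian motion independent of $\chi_0$. With $\nu=\diag(\mu)\rho$, its covariance matrix
is
\begin{align*}
  \Sigma_M&=\sum_{i=1}^d\lambda_ie_ie_i^\top
     +\sum_{i=1}^d\sum_{j=0}^d\nu_iP_{ij}(e_j-e_i)(e_j-e_i)^\top\\
  &=\diag(\lambda+\nu+P^\top\nu)-P^\top\diag(\nu)-\diag(\nu)P .
\end{align*}
The limit of $\hat X^k$ thus has drift $-\theta$ and covariance matrix
$Q^{-1}\Sigma_MQ^{-\top}$, which is the expression in \citet{VZZ14}. Because
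$\lambda+P^\top\nu=\nu$, we have $\Sigma_M=Q\diag(\rho)+\diag(\rho)Q^\top$, and
\eqref{eq:cov} follows.
\end{proof}

\subsection{State space collapse}

Put $\eta^k=\eta(\hat N^k)$ and define $\eps^k$ by
\begin{equation}\label{eq:split}
  \hat W^k=BA^\top\eta^k+\eps^k .
\end{equation}
The next statement is deterministic.

\begin{proposition}\label{prop:ssc}
Consider sample paths for which $x^k\to x$ uniformly on $[0,T]$, where $x$ is continuous
and $x(0)\in\W$. Let $m_k=1+\|\hat W^k\|_T$. Then $\|\eps^k\|_T/m_k\to0$.
\end{proposition}

\begin{proof}
Let $U=\sup_n\|\rho-\Lambda(n)\|$ and $\Delta(w)=\min_{v\in\W}\|w-v\|$. Since $\W$ is
closed and convex, $\Delta^2$ is continuously differentiable. Its gradient with respect to
$\ip\cdot\cdot$ is $2(w-v)$, where $v$ is the point of $\W$ nearest to $w$.

Fix $\delta\in(0,1)$. Choose a continuously differentiable path $\tilde x$ with
$\tilde x(0)=x(0)$ and $\|\tilde x-x\|_T<\delta$, and set
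\[
  p(t)=\tilde x(t)+k\int_0^tu^k(s)\,ds .
\]
This path is Lipschitz. For large $k$ we have $\|p-\hat W^k\|_T\le\delta$ by
\eqref{eq:dyn}, and hence $\Delta(p)\le\|p\|\le m_k$. Let $v(t)$ be the point of $\W$
nearest to $p(t)$. Proposition \ref{prop:key} and the bound
$\Delta(\hat W^k)\le\|\eps^k\|$ show that, for almost every $t\le T$,
\begin{align*}
  \frac12\frac{d}{dt}\Delta(p)^2
  &=\ip{p-v}{\tilde x'}+k\ip{p-\hat W^k}{u^k}+k\ip{\hat W^k-v}{u^k}\\
  &\le m_k\|\tilde x'\|_T+kU\delta-\frac{k\,\Delta(\hat W^k)^2}{Km_k}.
\end{align*}
By \eqref{eq:rough}, $m_k=O(\sqrt k)$, so the first term is at most $kU\delta$ for large
$k$. The derivative is then negative whenever $\Delta(p)>\delta+\sqrt{2KU\delta m_k}$.
Since $\Delta(p(0))=0$, this level is never exceeded. Thus, for large $k$,
\[
  \sup_{t\le T}\Delta(\hat W^k(t))\le2\delta+\sqrt{2KU\delta m_k}
  \le\big(2\delta+\sqrt{2KU\delta}\big)m_k .
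\]
As $\delta$ was arbitrary, the left side is $o(m_k)$. Now apply Proposition
\ref{prop:key} again, with $v$ the point of $\W$ nearest to $\hat W^k(t)$. This gives
$\|\eps^k(t)\|^2\le KUm_k\,\Delta(\hat W^k(t))=o(m_k^2)$, uniformly in $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffusion}]
The path $\hat W^k$ is piecewise constant and has the same initial value and the same
jumps as $x^k$. All the processes in the theorem, as well as $\eta^k$ and $\eps^k$, are
therefore measurable functions of $x^k$. By Lemma \ref{lem:free} and the Skorokhod
representation theorem, we may assume that $x^k\to x=\chi_0+\hat X$ almost surely,
uniformly on compact sets. Fix such a sample point and a horizon $T$.

Multiply \eqref{eq:dyn} and \eqref{eq:split} by $G^\top=RA$ to get
\begin{equation}\label{eq:exact}
  \eta^k=G^\top(x^k-\eps^k)+R\hat Y^k .
\end{equation}
Here $\eta^k\ge0$, and $\int(\eta^k)^\top d\hat Y^k=0$ by \eqref{eq:kkt}. So $\hat Y^k$
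regulates $G^\top(x^k-\eps^k)$, for every $k$. The first bound of Lemma \ref{lem:sp},
together with \eqref{eq:split}, \eqref{eq:exact} and Proposition \ref{prop:ssc}, gives
\[
  m_k\le1+C\big(\|x^k\|_T+\|\eps^k\|_T\big)=O(1)+o(m_k).
\]
Hence $m_k$ is bounded, and $\|\eps^k\|_T\to0$. By Lemma \ref{lem:sp}, $\hat Y^k$
converges uniformly to the unique regulator $\hat Y$ of $G^\top x$. Then
\eqref{eq:split} and \eqref{eq:exact} give, uniformly on $[0,T]$,
\[
  \hat W^k\to BA^\top(G^\top x+R\hat Y),\qquad
  \hat Z^k=H^\top(\hat W^k-x^k)\to-H^\top x .
\]
By \eqref{eq:dcp}, these limits form the unique solution of the DCP. Finally,
$\hat X^k=x^k-x^k(0)\to\hat X$.
\end{proof}

\section{The invariant distribution: product form and insensitivity}\label{sec:invariant}

Let $\hat W_G=G^\top\hat W$, which is the limit of the multipliers $\eta^k$. By
\eqref{eq:commute}, the limit of $\hat N^k=Q\hat W^k$ is
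$QBA^\top\hat W_G=\diag(\rho)A^\top\hat W_G$. Summing over phases, we see that the scaled
job counts per route converge to
\[
  \diag(\rho^\circ)(A^\circ)^\top\hat W_G .
\]
Let $\sigma=A\theta=\lim_kk(c-A\rho^k)$ be the vector of scaled spare capacities. Both
$\rho^\circ$ and $\sigma$ depend on the job sizes only through their means. The next
theorem therefore gives \eqref{eq:approx} and its insensitivity.

\begin{theorem}\label{thm:product}
Suppose that $\sigma>0$, as is the case if $\theta>0$. As $t\to\infty$, $\hat W_G(t)$
converges in distribution to a vector of independent exponential random variables with
rates $\sigma_1,\dots,\sigma_L$.
\end{theorem}

In Theorem 7.1 of \citet{VZZ14} the vector of rates is written $\theta$. It has one entry
per link and is to be read as $A\theta$, in agreement with their formula (1.1).

We use two known results. Consider an SRBM in $\R^L_+$ with drift $-R\sigma$, positive
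definite covariance matrix $\Gamma$, and positive definite (hence
completely-$\mathcal S$) reflection matrix $R$. Let $\Gamma_{\rm d}$ and $R_{\rm d}$ be
the diagonal parts of $\Gamma$ and $R$.
\begin{enumerate}
\item[(a)] If $\sigma>0$ and
$2\Gamma=RR_{\rm d}^{-1}\Gamma_{\rm d}+\Gamma_{\rm d}R_{\rm d}^{-1}R^\top$, then the
product of exponential distributions with rate vector
$2\Gamma_{\rm d}^{-1}R_{\rm d}\sigma$ is invariant \citep{HW,Wi87}. See
\citet[Section 2]{DMW} for this formulation.
\item[(b)] Suppose that $\pi(t)\to0$ for every path $\pi(t)=\pi(0)-R\sigma t+Ry(t)$ in
which $y$ regulates $t\mapsto\pi(0)-R\sigma t$. Then the SRBM has a unique invariant
distribution, and its law converges to that distribution from every initial state
\citep{DW,BL}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:product}]
We have $\hat W_G=G^\top\chi_0+G^\top\hat X+R\hat Y$, and the regulator $\hat Y$ is adapted
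to $\chi_0+\hat X$ by Lemma \ref{lem:sp}. So $\hat W_G$ is an SRBM with reflection matrix
$R$ and drift $-G^\top\theta=-R\sigma$. By \eqref{eq:commute} and \eqref{eq:cov},
$A\Sigma_XA^\top=2ABA^\top=2R^{-1}$. The covariance matrix is therefore
\[
  \Gamma=RA\Sigma_XA^\top R=2R .
\]
Both sides of the condition in (a) equal $4R$, and the rate vector is $\sigma$. For a path
as in (b), the function $\psi=\pi^\top R^{-1}\pi$ satisfies
\[
  d\psi=2\pi^\top(dy-\sigma\,dt)=-2\sigma^\top\pi\,dt\le-\kappa\sqrt\psi\,dt
\]
for some $\kappa>0$. Hence $\pi(t)\to0$, and (b) applies conditionally on $\chi_0$.
\end{proof}

\section{The fluid model with general routing}\label{sec:fluid}

This section uses only Section \ref{sec:model}. We now allow any substochastic matrix $P$
with $I-P$ invertible, and assume $\lambda>0$. The definitions of $Q$, $\rho$ and
$\Lambda$ are unchanged, and \eqref{eq:critical}--\eqref{eq:price} still hold. By strict
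concavity, the set of all optimal allocations in state $n$ is
\[
  \opt(n)=\{\gamma\ge0:\ A\gamma\le c,\ \gamma_i=\Lambda_i(n)\text{ whenever }n_i>0\}.
\]

\begin{definition}
A \emph{fluid model solution} is an absolutely continuous path $n(\cdot)$ in $\R^d_+$ such
that, for almost every $t$, $\dot n(t)=Q(\rho-\Phi(t))$ with $\Phi(t)\in\opt(n(t))$.
\end{definition}

Every solution in the sense of \citet{VZZ14} meets this definition, so the following
result contains their Theorem 5.1.

\begin{theorem}\label{thm:fluid}
Let $M>0$. Every fluid model solution with $|n(0)|\le M$ has a limit of the form
$n(\infty)=\diag(\rho)A^\top\pi$ with $\pi\ge0$, and
\[
  |n(t)-n(\infty)|\le CMe^{-t/(CM)},\qquad t\ge0 .
\]
\end{theorem}

Like \citet{VZZ14}, we use the Lyapunov function of \citet{Mas},
\[
  F(n)=\max_{\gamma\text{ feasible}}\ \sum_{i:n_i>0}n_i\log(\gamma_i/\rho_i),
\]
and compare it with its derivative, as in \citet{Br96}. A tangent line inequality takes
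the place of their rearrangement argument, and the length of the path is bounded in the
way familiar from \L ojasiewicz's work on gradient flows.

Since $\rho$ is feasible and the feasible set is bounded, $0\le F(n)\le C|n|$. We need two
basic continuity facts: $F$ is continuous on $\R^d_+$ \citep[Lemma 3]{Mas}, and
$\Lambda_i$ is continuous at every $n$ with $n_i>0$ \citep[Appendix]{KW}.

\begin{lemma}\label{lem:entropy}
Let $\gamma\in\opt(n)$ with $\gamma>0$, and put $g_i=\log(\gamma_i/\rho_i)$. Then
$n=\diag(\gamma)A^\top\eta(n)$, and
\[
  F(n)\le C|n|\,|\gamma-\rho|^2,\qquad |\gamma-\rho|^2\le C\,g^\top Q(\gamma-\rho).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kkt}, $\zeta_i\gamma_i\ge n_i$ for all $i$. By \eqref{eq:price},
$\zeta^\top\gamma\le\eta^\top c=|n|$. So $\zeta_i\gamma_i=n_i$ for all $i$, and
$\zeta^\top\gamma=\eta^\top c=\zeta^\top\rho$. Using $\log t\le t-1$, we get
\[
  F(n)\le\sum_i\zeta_i\gamma_i\frac{\gamma_i-\rho_i}{\rho_i}
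  =\sum_i\zeta_i\frac{(\gamma_i-\rho_i)^2}{\rho_i}\le C|n|\,|\gamma-\rho|^2 .
\]
Next let $\phi(t)=e^t-1-t$, $g_0=0$, $P_{i0}=1-\sum_{j=1}^dP_{ij}$ and
$\nu=\diag(\mu)\rho$. Since $\phi$ is convex and $\nu-P^\top\nu=\lambda$,
\begin{align*}
  g^\top Q(\gamma-\rho)&=\sum_{i=1}^d\sum_{j=0}^d\nu_iP_{ij}\,\phi'(g_i)(g_i-g_j)\\
  &\ge\sum_{i=1}^d\sum_{j=0}^d\nu_iP_{ij}\big(\phi(g_i)-\phi(g_j)\big)
  =\sum_{i=1}^d\lambda_i\phi(g_i).
\end{align*}
Taylor's theorem gives $\phi(\log t)=t-1-\log t\ge(t-1)^2/(2\max\{1,t\}^2)$. As
$\lambda>0$ and the ratios $\gamma_i/\rho_i$ are bounded above, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fluid}]
Let $f(t)=F(n(t))$ and fix any $t>0$. Choose a sequence $h\downarrow0$ along which
$h^{-1}\int_{t-h}^t\Phi(s)\,ds$ converges, say to $\gamma$. Then $\gamma$ is feasible, and
$\gamma\in\opt(n(t))$ by the continuity property of $\Lambda$. Along the same sequence,
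\[
  \frac{n(t)-n(t-h)}h\to Q(\rho-\gamma)\ge\lambda-\diag(\mu)\gamma .
\]
If $n_i(t)=0$, coordinate $i$ on the left is nonpositive, so
$\gamma_i\ge\lambda_i/\mu_i$. If $n_i(t)>0$, then $\gamma_i=\Lambda_i(n(t))>0$. Thus Lemma
\ref{lem:entropy} applies. Since $f(t)=g^\top n(t)$ and $f(t-h)\ge g^\top n(t-h)$,
\[
  \liminf_{h\downarrow0}\frac{f(t)-f(t-h)}h\le g^\top Q(\rho-\gamma)
  \le-\frac{|\gamma-\rho|^2}{C}.
\]
A continuous function whose lower left Dini derivative is everywhere nonpositive is
nonincreasing. So $f$ is nonincreasing, and at almost every $t$ both $f$ and $n$ are
differentiable. At such times $\dot n=Q(\rho-\gamma)$, and we have shown that
\begin{equation}\label{eq:two}
  |\dot n|^2\le-C\dot f,\qquad f\le C|n|\,|\dot n|^2 .
\end{equation}
Once $f$ reaches zero it stays there, and $n$ is constant from then on. Before that time
$n\ne0$, and \eqref{eq:two} gives, almost everywhere,
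\begin{equation}\label{eq:length}
  |\dot n|\le-C\sqrt{|n|}\,\frac{d}{dt}\sqrt f,\qquad
  \frac{d}{dt}\log f\le-\frac1{C|n|}.
\end{equation}
We may integrate these inequalities, because every nonincreasing function $\psi$ satisfies
$\psi(t)-\psi(s)\le\int_s^t\dot\psi$ for $s<t$. The first gives
\[
  \sqrt{|n(t)|}\le\sqrt{|n(0)|}+C\sqrt{f(0)}\le C\sqrt M .
\]
The second then gives $f(t)\le CMe^{-t/(CM)}$. Using the first once more,
\[
  \int_t^\infty|\dot n(s)|\,ds\le C\sqrt{Mf(t)}\le CMe^{-t/(CM)} .
\]
So $n(\infty)$ exists and the stated bound holds. By continuity $F(n(\infty))=0$, which
means that $\rho\in\opt(n(\infty))$. Lemma \ref{lem:entropy} with $\gamma=\rho$ shows that
$n(\infty)=\diag(\rho)A^\top\eta(n(\infty))$.
\end{proof}

\end{document}
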